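# KMS quantum symmetric states form a face: a proof with two Pauli matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Mukherjee proved that the KMS quantum symmetric states on an infinite free product form a face of the KMS simplex, and they characterized its extreme points. Their proof uses the free de Finetti theorem and a computation of the centre of an amalgamated free product. We give a direct proof. A pair of anticommuting $2\times2$ matrices forces permutations to fix the centre of the GNS von Neumann algebra, and the theorem follows from this.

## 1. Introduction

### Definitions

Let $A$ be a unital C\*-algebra with a point-norm continuous one-parameter automorphism group $\sigma$. No separability is assumed. Let $\mathfrak A=*_1^\infty A$ be the universal unital free product, with embeddings $\lambda_j:A\to\mathfrak A$. We also write $\sigma$ for the free product dynamics on $\mathfrak A$. Let $K$ be the set of KMS states, that is, the states $\psi$ on $\mathfrak A$ with
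$$\psi(x\,\sigma_{-\mathrm i}(y))=\psi(yx)\qquad(x\in\mathfrak A,\ y\text{ entire analytic}).$$

A *magic unitary* of size $n$ is a matrix $u=(u_{jk})$ of projections in a unital C\*-algebra $Q$ whose rows and columns sum to $1$. It defines a \*-homomorphism $\alpha_u:\mathfrak A\to\mathfrak A\otimes Q$ by
$$\alpha_u(\lambda_j(a))=\sum_{k=1}^n\lambda_k(a)\otimes u_{jk}\quad(j\le n),\qquad \alpha_u(\lambda_j(a))=\lambda_j(a)\otimes1\quad(j>n).$$
A state $\psi$ is *quantum symmetric* [DKW] if, for every magic unitary $u$,
$$(\psi\otimes\mathrm{id})\,\alpha_u(x)=\psi(x)1\qquad(x\in\mathfrak A).\tag{1}$$
(The usual definition tests only words in the first $n$ copies of $A$. This is equivalent, since $u\oplus1$ is again magic.) The quantum symmetric states in $K$ form a weak\*-closed convex set $\mathrm{QSS}_\sigma(A)$.

A *model* of $\psi$ is a tuple $(B,D,F,\theta,\rho)$ with the following properties.

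* **(M1)** $D\subseteq B$ is a unital inclusion of C\*-algebras, $F:B\to D$ is a faithful conditional expectation, $\rho$ is a faithful state on $D$, and $\theta:A\to B$ is a unital \*-homomorphism with $B=C^*(D,\theta(A))$.
* **(M2)** $D$ is the smallest stable subalgebra of $B$. Here a unital C\*-subalgebra is *stable* if it contains $F(x_0\theta(a_1)x_1\cdots\theta(a_k)x_k)$, for all $a_1,\dots,a_k\in A$, whenever it contains $x_0,\dots,x_k$.
* **(M3)** $\psi=\rho\circ G\circ\Theta$, where $(Y,G)=(*_D)_1^\infty(B,F)$ is the reduced amalgamated free product and $\Theta=*_1^\infty\theta:\mathfrak A\to Y$.

The sextuple that [DM] attaches to $\psi\in\mathrm{QSS}_\sigma(A)$ is a model together with a dynamics $\gamma$ on $B$ such that $\gamma_t\theta=\theta\sigma_t$, $\gamma_tF=F\gamma_t$, and $\rho\circ F$ is $\gamma$-KMS.

> **Theorem** ([DM, Theorem 6.2]). If $\mathrm{QSS}_\sigma(A)$ is nonempty, it is a face of $K$ and a Choquet simplex. Let $\psi\in\mathrm{QSS}_\sigma(A)$ have model $(B,D,F,\theta,\rho)$, and put $\mathcal B=\pi_{\rho\circ F}(B)''$ and $\mathcal D=\pi_{\rho\circ F}(D)''$. The following are equivalent:
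>
> (i) $\psi$ is extreme in $\mathrm{QSS}_\sigma(A)$;
>
> (ii) $\psi$ is extreme in $K$;
>
> (iii) $Z(\mathcal B)\cap\mathcal D=\mathbb C1$.

### Previous work

Köstler and Speicher [KS] proved the free de Finetti theorem: invariance under Wang's quantum permutations [W] is equivalent to being free and identically distributed over the tail algebra. Curran [C] and Dykema, Köstler and Williams [DKW] extended it to sequences of algebras. Dabrowski, Dykema and Mukherjee [DDM] proved the tracial case of the Theorem, and Dykema and Mukherjee [DM] proved the general case. I know of no other proof.

The proof in [DM] starts from the free de Finetti theorem and identifies the GNS algebra with a von Neumann amalgamated free product. It then computes the centre of that product, using:

* a reduction to countably generated algebras;
* faithfulness of the free product expectation;
* the Fock bimodule decomposition and the modular conjugation;
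* a support-projection lemma extending one in [DDM].

The converse de Finetti theorem then gives (i)⇒(iii), and the face property is inferred from the statement about extreme points.

### What is new

The contribution is the proof, which occupies Sections 3 and 4. It replaces that chain by one identity, $\psi(w^*d^*wd)=-\psi(w^*d^*wd)$, read off from (1).

The face property, the simplex property and (i)⇔(ii) need no freeness, conditional expectations or Hilbert modules. The face property is checked from its definition. Condition (iii) needs only the defining properties of $(Y,G)$. Beyond basic operator algebra theory, the inputs are the three textbook facts on KMS states in Section 2. No result of [KS], [C], [DKW], [DDM] or [DM] is used.

The Theorem holds for any model of $\psi$. The Appendix proves that the sextuple exists and is unique, so that the statement does not rest on [DM] either. The proof of the Theorem does not use the Appendix.

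Several ideas are borrowed. Testing a central element against a distant copy of a fixed element comes from [DDM] and [DM], and our projection $e$ plays the role of their $1-q$. The two-block magic unitary is Wang's standard example; see [KS, §2.2]. Moving elements far away and taking weak limits is as in [KS, §4] and [DKW, §§4–5].

## 2. Standard facts

For $\psi\in K$, let $(\pi,H,\Omega)$ be the GNS triple. Put $M=\pi(\mathfrak A)''$, $\omega=\langle\,\cdot\,\Omega,\Omega\rangle$, $\|x\|_2=\|x\Omega\|$ and $\pi_j=\pi\circ\lambda_j$. The following facts hold for every unital C\*-dynamical system.

* **(K1)** $K$ is a Choquet simplex if it is nonempty, and $\psi$ is extreme in $K$ if and only if $M$ is a factor [BR, Theorem 5.3.30].
* **(K2)** $\Omega$ is separating for $M$ [BR, Corollary 5.3.9].
* **(K3)** If $\varphi\in K$ is dominated by a multiple of $\psi$, then $\varphi=\omega(z\,\pi(\cdot))$ for a positive $z\in Z(M)$ [BR, Proposition 5.3.29].

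The first two are also used in [DM]. The third is the Radon–Nikodym theorem underlying (K1).

Let $\mathfrak A_{<n}$ and $\mathfrak A_{>n}$ be the C\*-subalgebras generated by the $\lambda_j(A)$ with $j<n$ and $j>n$, respectively. Elements of $\bigcup_n\mathfrak A_{<n}$, and their images in $M$, are called *local*. By Kaplansky's density theorem, every $x\in M$ is a $\|\cdot\|_2$-limit of local elements of norm at most $\|x\|$. These can be taken self-adjoint if $x$ is.

Let $S$ be the group of finitely supported permutations of $\mathbb N$. It acts on $\mathfrak A$ by $s(\lambda_j(a))=\lambda_{s(j)}(a)$. Permutation matrices are magic, so a quantum symmetric $\psi$ is $S$-invariant. The action then extends to $M$ and preserves $\omega$.

## 3. Permutations fix the centre

Fix $\psi\in\mathrm{QSS}_\sigma(A)$.

**Lemma 1.** Let $s$ be a transposition of two indices smaller than $n$, and let $x\in\mathfrak A_{<n}$ and $a\in A$. Put $w=x-s(x)$ and $d=\lambda_n(a)-\lambda_{n+1}(a)$. Then $\psi(w^*d^*wd)=0$.

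*Proof.* Let
$$U=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad V=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad p=\frac{1+U}2,\qquad q=\frac{1+V}2 .$$
Let $u$ be the magic unitary over $M_2(\mathbb C)$ with the block $\left(\begin{smallmatrix}p&1-p\\1-p&p\end{smallmatrix}\right)$ on the two indices moved by $s$, the block $\left(\begin{smallmatrix}q&1-q\\1-q&q\end{smallmatrix}\right)$ on $\{n,n+1\}$, and the identity elsewhere. For $y\in\mathfrak A_{<n}$,
$$\alpha_u(y)=y\otimes p+s(y)\otimes(1-p),$$
because both sides are \*-homomorphisms that agree on generators. Since $s(w)=-w$, we get $\alpha_u(w)=w\otimes U$. Likewise $\alpha_u(d)=d\otimes V$. Hence
$$\alpha_u(w^*d^*wd)=w^*d^*wd\otimes UVUV=-\,w^*d^*wd\otimes1 .$$
Now apply (1). ∎

**Proposition 2.** $S$ fixes $Z(M)$ pointwise.

*Proof.* Write $d_n(a)=\pi_n(a)-\pi_{n+1}(a)$, and let
$$J=\{c\in Z(M):\ \|c\,d_n(a)\|_2\to0\text{ for every entire analytic }a\in A\}.$$
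Let $z\in Z(M)$ be a self-adjoint contraction, let $s$ be a transposition, and put $c=z-s(z)\in Z(M)$. It suffices to show that $c=0$.

*Step 1: $c\in J$.* Given $\varepsilon>0$, choose a local self-adjoint contraction $x\in M$ with $\|z-x\|_2<\varepsilon$, and put $w=x-s(x)$. Then $c$ and $w$ are self-adjoint of norm at most $2$, and $\|c-w\|_2<2\varepsilon$.

Let $a$ be analytic, and put $d=d_n(a)$ and $d'=d_n(\sigma_{\mathrm i}(a))$. The KMS condition gives $\omega(yd)=\omega(d'y)$ for $y\in\pi(\mathfrak A)$, and hence for $y\in M$ by weak continuity. For all large $n$, centrality of $c$ and Lemma 1 give
$$\begin{aligned}\|cd\|_2^2&=\omega(c\,d^*c\,d)-\omega(w\,d^*w\,d)\\&=\omega\big((c-w)\,d^*cd\big)+\omega\big(d'wd^*\,(c-w)\big)\\&\le16\,\varepsilon\,\|a\|\big(\|a\|+\|\sigma_{\mathrm i}(a)\|\big),\end{aligned}$$
where the last step is Cauchy–Schwarz. So $c\in J$.

*Step 2: $c=0$.* The set $J$ is an ideal of $Z(M)$. It is strongly closed, because $\|y\,d_n(a)\|_2\le2\|a\|\,\|y\|_2$ for central $y$. It is $S$-invariant, because each element of $S$ fixes $d_n(a)$ for large $n$. Thus $J=eZ(M)$ for a central projection $e$ fixed by $S$.

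By $S$-invariance of $e$ and $\omega$, for $j\ne k$ and analytic $a$ we have
$$\|e(\pi_j(a)-\pi_k(a))\|_2=\|e\,d_n(a)\|_2\xrightarrow[n\to\infty]{}0 .$$
So $e\pi_j(a)=e\pi_k(a)$, by (K2). The normal homomorphisms $y\mapsto ey$ and $y\mapsto e\,s(y)$ therefore agree on generators of $M$, and hence on all of $M$. In particular
$$c=ec=ez-e\,s(z)=0.\qquad∎$$

## 4. Proof of the Theorem

### Face, simplex, and (i)⇔(ii)

Suppose that $\psi=t\varphi+(1-t)\varphi'\in\mathrm{QSS}_\sigma(A)$, with $\varphi,\varphi'\in K$ and $0<t<1$. By (K3), $\varphi=\omega(z\,\pi(\cdot))$ for a positive central $z$.

Fix a magic unitary $u$ of size $n$ and $\varepsilon>0$. Choose a local $y\in\mathfrak A$ with $\|z-\pi(y)\|_2<\varepsilon$. By Proposition 2, this inequality persists when we apply a permutation to $y$. So we may assume $y\in\mathfrak A_{>n}$. Then $\alpha_u(y^*x)=(y^*\otimes1)\alpha_u(x)$ for all $x$, so the functional $\psi(y^*\,\cdot\,)$ satisfies (1) for this $u$. By Cauchy–Schwarz, it is within $\varepsilon$ of $\varphi$ in norm. Hence $\varphi$ satisfies (1), and by symmetry so does $\varphi'$.

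Thus $\mathrm{QSS}_\sigma(A)$ is a closed face of $K$. A nonempty closed face of a Choquet simplex is a Choquet simplex, and its extreme points are the extreme points of the simplex that lie in it. This proves the first assertion and (i)⇔(ii).

### (ii)⇔(iii)

By (K1), it suffices to identify $Z(M)$ with $Z(\mathcal B)\cap\mathcal D$. We use the following consequence of (K2).

> **(∗)** If a bounded sequence in a von Neumann subalgebra $N\subseteq M$ converges in $\|\cdot\|_2$ to $x\in M$, then $x\in N$.

Indeed, any weak cluster point of the sequence lies in $N$ and agrees with $x$ on $\Omega$.

Write $B_j$ for the $j$-th copy of $B$ in $Y$, and $b_j\in B_j$ for the copy of $b\in B$. A *reduced word* is a nonempty product of elements of the spaces $B_j\cap\ker G$ in which neighbouring indices differ. By construction, $D$ and the reduced words span a dense subspace of $Y$, and $G$ vanishes on reduced words. The group $S$ permutes the copies $B_j$, fixes $D$ and preserves $G$.

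Let $(\Pi,H,\Omega)$ be the GNS triple of $\rho\circ G$. Let $s_n\in S$ exchange $j$ and $j+n$ for $1\le j\le n$. Then
$$\Pi(s_n(y))\to\Pi(G(y))\quad\text{weakly, for all }y\in Y.\tag2$$
This is trivial for $y\in D$. Suppose $y$ is a reduced word, and each of $v,v'$ is a reduced word or lies in $D$. For large $n$ the product $v\,s_n(y)\,v'$ is a reduced word, so $\rho\circ G$ vanishes on it. Boundedness and density give (2).

*The model lives in $M$.* Put $D_0=\{x\in D:\Pi(x)\in\Pi(\Theta(\mathfrak A))''\}$. If $b=x_0\theta(a_1)x_1\cdots\theta(a_k)x_k$ with all $x_r\in D_0$, then every $\Pi(b_j)$ lies in $\Pi(\Theta(\mathfrak A))''$. So $F(b)\in D_0$ by (2). Thus $D_0$ is stable, and $D_0=D$ by (M2).

It follows that $\Pi(\Theta(\mathfrak A))''=\Pi(Y)''$. Hence $(\Pi\circ\Theta,H,\Omega)$ is the GNS triple of $\psi$, and $M=\Pi(Y)''$. The action of $S$ on $Y$ extends to $M$, where it agrees with the earlier action because it does so on generators.

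By (K2), restriction to $\overline{\Pi(B_1)\Omega}$ is injective on $\Pi(B_1)''$. This subspace carries the GNS representation of $\rho\circ F$. We may therefore identify $\mathcal B=\Pi(B_1)''$ and $\mathcal D=\Pi(D)''$.

*The two centres agree.* An element of $Z(\mathcal B)\cap\mathcal D$ is fixed by $S$ and commutes with $\Pi(B_1)$. It therefore commutes with every $\Pi(B_j)$, and lies in $Z(M)$.

Conversely, let $z\in Z(M)$. By Kaplansky's theorem, there is a bounded sequence $y_k\in Y$ with $\|\Pi(y_k)-z\|_2\to0$. By Proposition 2 and (2), $\Pi(G(y_k))-z$ is the weak limit of $s_n(\Pi(y_k)-z)$ as $n\to\infty$. So
$$\|\Pi(G(y_k))-z\|_2\le\|\Pi(y_k)-z\|_2\to0 .$$
By (∗), $z\in\mathcal D$, and thus $z\in Z(\mathcal B)\cap\mathcal D$. This completes the proof of the Theorem. ∎

## Appendix. The sextuple exists and is unique

The following statement is part of [DM, Theorem 4.5], where it is deduced from [DKW]. We prove it directly. Step 1 follows [KS, §4]. Step 2 is the free de Finetti theorem in this setting. We prove it by the method of Lemma 1, using the known magic unitaries attached to free products of cyclic groups (see [Bi]).

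**Proposition 3.** Every $\psi\in\mathrm{QSS}_\sigma(A)$ has a model with a dynamics $\gamma$ as in Section 1. The resulting sextuple is unique up to isomorphism.

*Proof.* **Step 1: an expectation.** Let $T\subseteq M$ be the fixed-point algebra of $S$. For local $x$ and $y$, the sequence $\omega(y^*s_n(x))$ is eventually constant, by $S$-invariance. Hence $s_n(x)\Omega$ converges weakly for every $x\in M$. By (K2), the bounded sequence $s_n(x)$ has a single weak cluster point, so it converges weakly to some $E(x)\in M$.

If $x$ is local, each $s\in S$ fixes $s_n(x)$ for large $n$, so $E(x)\in T$. Since $E$ is contractive for both norms, (∗) gives $E(M)\subseteq T$. The map $E$ is positive, unital and $T$-bimodular, and $\omega\circ E=\omega$. So it is a faithful conditional expectation onto $T$.

Also $T\subseteq\pi(\mathfrak A_{>n})''$ for every $n$. To see this, move the local approximants of an element of $T$ beyond $n$ by permutations, and apply (∗).

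**Step 2: freeness.** For $b$ in the algebra generated by $T$ and $\pi_1(A)$, let $b_j$ be its image under the transposition $(1\,j)$, with $b_1=b$. Then $E(b_j)=E(b)$, and $b_j\to E(b)$ weakly. We claim that
$$E(b^1_{j_1}\cdots b^k_{j_k})=0\quad\text{if all }E(b^r)=0\text{ and all }j_r\ne j_{r+1}.\tag3$$
We may multiply $b^1$ on the left by any element of $T$, and $\omega$ is faithful. So it suffices to prove (3) with $\omega$ in place of the outer $E$. For this it suffices to show that
$$\omega\big((b^1_{j_1}-b^1_{m_1})\cdots(b^k_{j_k}-b^k_{m_k})\big)=0\tag4$$
for all distinct $m_1,\dots,m_k\notin\{j_1,\dots,j_k\}$, since we can then let the $m_r$ tend to infinity one at a time.

We prove (4) without assuming $E(b^r)=0$. By linearity, we may take each $b^r$ to be a monomial $t_0\pi_1(a_1)t_1\cdots\pi_1(a_h)t_h$ with coefficients in $T$. Choose $n$ larger than all $j_r$ and $m_r$. The left side of (4) is linear and weakly continuous in each coefficient. By Step 1, it is enough to treat coefficients from $\mathfrak A_{>n}$ instead, and to compute in $\mathfrak A$ with $b^r_l=t_0\lambda_l(a_1)t_1\cdots\lambda_l(a_h)t_h$.

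For $j\in\{j_1,\dots,j_k\}$, put $I_j=\{j\}\cup\{m_r:j_r=j\}$. These sets are disjoint. Let $\tau_j$ be a cycle with support $I_j$, and let $\zeta_j$ be a primitive root of unity of order $|I_j|$. Let $\Gamma$ be the free product of cyclic groups $\langle g_j\rangle$ of orders $|I_j|$. In $C^*(\Gamma)$, write the spectral decompositions
$$g_j=\sum_{0\le h<|I_j|}\zeta_j^h\,p_{j,h}.$$
Let $u$ be the block-diagonal magic unitary of size $n$ with $u_{l,\tau_j^h(l)}=p_{j,h}$ for $l\in I_j$, and with the identity on the remaining indices.

On the algebra generated by $\mathfrak A_{>n}$ and the $\lambda_l(A)$ with $l\in I_j$, we have
$$\alpha_u(x)=\sum_h\tau_j^h(x)\otimes p_{j,h}.$$
For such $x$, the relation $\tau_j(x)=\zeta_j^\nu x$ therefore implies $\alpha_u(x)=x\otimes g_j^\nu$.

The $r$-th factor in (4) has average zero under the powers of $\tau_{j_r}$. So it is a sum of such eigenvectors with $g_{j_r}^\nu\ne1$. The whole product is then a sum of elements $y$ with $\alpha_u(y)=y\otimes g$, where $g$ is a nonempty reduced word in $\Gamma$. For each of these, (1) gives $\psi(y)g=\psi(y)1$, so $\psi(y)=0$. This proves (4) and (3).

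**Step 3: existence.** Put $\theta=\pi_1$, and define stability for subalgebras of $T$ using $E$ in place of $F$. Let $D$ be the intersection of all stable subalgebras of $T$. Put $B=C^*(D,\theta(A))$, $F=E|_B$ and $\rho=\omega|_D$. Then (M1) and (M2) hold.

By centring letters and inducting on length, (3) and $F$ determine $E$ on all products of elements $\pi_j(a)$. The same recursion determines $G$ on the corresponding products in $Y$. So $E\circ\pi=G\circ\Theta$, which gives (M3).

The dynamics $\sigma$ extends to $M$, and $\omega$ is KMS for the extension [BR, Corollary 5.3.4 and Proposition 5.3.7]. The extension commutes with $S$, hence with $E$. So $\sigma_t(D)=D$ by minimality. The elements of $D$ with norm-continuous orbit form a stable subalgebra, and hence exhaust $D$. Thus $\gamma=\sigma|_B$ has the required properties.

**Step 4: uniqueness.** Take any sextuple for $\psi$. The map $b\mapsto\Pi(b_1)$ of Section 4 embeds $B$ in $M$, because $\rho\circ F$ is faithful. Under this embedding $\theta=\pi_1$, $D\subseteq T$ and $\rho=\omega|_D$, and (2) gives $F=E|_B$. By (M1) and (M2), $D$ and $B$ are the algebras of Step 3. Finally, the elements of $D$ on which $\gamma_t$ and $\sigma_t$ agree form a stable subalgebra, so $\gamma=\sigma|_B$. ∎
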